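\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\def\K{\mathbb{K}}
\def\calS{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Prescribed characteristic polynomials in large subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calS$ be an affine space of $n$ by $n$ matrices over a field $\K$. Classical theorems decide which characteristic polynomials, or which spectra, occur in $\calS$ when $\calS$ is defined by prescribing a number of entries that is linear in $n$.

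We allow a number of arbitrary affine conditions that is proportional to $n^2$, over every field. Assume that $\codim\calS<k(n-k)$ and $n\geq 10^6k$. We prove that the characteristic polynomial of any matrix of $\calS$ has a monic divisor $g$ of degree less than $k$ such that every monic multiple of $g$ with the same degree and trace occurs in $\calS$. The bound $k(n-k)$ is sharp. In particular, as soon as one irreducible polynomial occurs, all the polynomials with the same trace occur.
\end{abstract}

\section{Introduction}

We fix an arbitrary field $\K$. The space of $n$ by $p$ matrices is written $\Mat_{n,p}(\K)$, or $\Mat_n(\K)$ if $n=p$, and $(E_{i,j})$ is its standard basis. The characteristic polynomial of $A$ is written $\chi_A$. The \emph{trace} of a monic polynomial of degree $n$ is the opposite of its coefficient on $t^{n-1}$. The elements of $\K^n$ are columns, the dual of $\K^n$ is the space of rows, and $\bot$ denotes annihilators. Given a space $X$ of columns and a space $Y$ of rows, $X\otimes Y$ is the span of the matrices $xy$ with $x\in X$ and $y\in Y$. We identify linear forms on $X\otimes Y$ with bilinear forms on $X\times Y$.

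By the theorem of Flanders \cite{Flanders}, extended to all fields by Meshulam \cite{Meshulam}, a linear subspace of $\Mat_{n,p}(\K)$ with codimension less than $n$ contains a rank $p$ matrix when $n\geq p$. With one condition fewer, one gets a whole line of such matrices.

\begin{theo}[de Seguins Pazzis \cite{dSP}]\label{lines}
Let $n\geq p\geq 2$, let $S\subset\Mat_{n,p}(\K)$ be a linear subspace of codimension at most $n-2$, and let $N\in\Mat_{n,p}(\K)$ have rank less than $p$. Then some $A\in S$ satisfies $\rk(A+\lambda N)=p$ for all $\lambda\in\K$.
\end{theo}

For square matrices, this says that $\det(A+tN)$ can be chosen without a root in $\K$. If $\rk N=n-1$ and $\#\K>2$, it is shown in \cite{dSP} that it can even be chosen constant and non-zero. Invertible directions had to be left out, because $\det(A+tN)$ is then a constant multiple of the characteristic polynomial of $-N^{-1}A$. For them, the question becomes: \emph{which polynomials are characteristic polynomials of matrices of a given large affine space $\calS$?}

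This is the inverse eigenvalue problem with affine constraints. It goes back to Mirsky \cite{Mirsky} and to Farahat and Ledermann \cite{FL}. Over arbitrary fields, it has mostly been studied when $\calS$ is defined by prescribing entries. For entries in arbitrary positions, and apart from explicit exceptions, one can prescribe the characteristic polynomial together with $n-1$ entries (Dias da Silva \cite{Dias}) or $n$ entries (Zaballa \cite{Zaballa}). One can prescribe the eigenvalues together with $n-1$ entries (London and Minc \cite{LM}) or $2n-3$ entries (Hershkowitz \cite{Hersh}). More entries can be handled for special patterns: see \cite{Cravo}, and \cite{Ram} for enumerative results. General affine spaces appear in the theory of pole placement \cite{HRW,KRW,Wang}. The main results there reach much smaller spaces, but they assume that the data are generic and that the field is algebraically closed or real.

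Two obstructions are visible at once. The trace may be constant on $\calS$. Also, $k(n-k)$ linear conditions suffice to make a $k$-dimensional subspace invariant, and so to force a factor of degree $k$. Our main theorem says that small factors and the trace are the only obstructions, up to a codimension proportional to $n^2$. We know of no earlier result that covers every affine subspace in such a range.

\begin{theo}\label{main}
Let $k\geq 1$ and $n\geq 10^6k$ be integers. Let $\calS$ be an affine subspace of $\Mat_n(\K)$ with $\codim\calS<k(n-k)$, and let $A_0\in\calS$. Then $\chi_{A_0}$ has a monic divisor $g$ of degree less than $k$ with the following property: every monic multiple of $g$ with degree $n$ and trace $\tr A_0$ is the characteristic polynomial of a matrix of $\calS$.
\end{theo}

When no small factor is forced, we can prescribe the similarity class. Let $(B_i)$ be a basis of the space of trace zero matrices in the translation vector space of $\calS$. The \emph{generic polynomial} of $(\calS,A_0)$ is the characteristic polynomial of $A_0+\sum z_iB_i$ over the field of rational functions $\K(z)$.

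\begin{theo}\label{classes}
Keep the assumptions of Theorem \ref{main}, and assume that one of the following holds:
\begin{enumerate}[(a)]
\item $\chi_{A_0}$ has no non-constant divisor of degree less than $k$ over $\K$;
\item $\K$ is infinite, and the generic polynomial has no non-constant divisor of degree less than $k$ over $\K(z)$.
\end{enumerate}
Then every matrix with trace $\tr A_0$ whose minimal polynomial has degree at least $10^3\sqrt{kn}$ is similar to a matrix of $\calS$. In particular, every monic polynomial with degree $n$ and trace $\tr A_0$ occurs in $\calS$.
\end{theo}

The bound $k(n-k)$ is optimal. Take $\K=\mathbb{Q}$, let $\calS$ be the stabilizer of a $k$-dimensional subspace, and let $A_0\in\calS$ be such that $\chi_{A_0}$ is a product of irreducible polynomials of degrees $k$ and $n-k$. Only $g=1$ is available, and yet no irreducible polynomial occurs in $\calS$.

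For $k=1$, condition (a) is empty, and we meet the bound $n-2$ of Theorem \ref{lines}. In that case, the restriction on $n$ can be removed for infinite fields.

\begin{theo}\label{smalln}
Let $\K$ be infinite, let $n\geq 2$, and let $\calS$ be an affine subspace of $\Mat_n(\K)$ with $\codim\calS\leq n-2$. Every monic polynomial of degree $n$ whose trace belongs to $\tr(\calS)$ is the characteristic polynomial of a cyclic matrix of $\calS$.
\end{theo}

\begin{Rem}
Assume that $\K$ is infinite or $n\geq10^6$, that $\codim\calS\leq n-2$, and that $N$ is invertible. Then the two leading coefficients are the only constraints on the polynomials $\det(A+tN)$ with $A\in\calS$. Hence some line $A+\K N$ with $A\in\calS$ consists of invertible matrices if and only if there is a rootless polynomial with admissible leading coefficients.
\end{Rem}

\begin{Rem}
The orders of magnitude in Theorem \ref{classes} cannot be improved in general. The real symmetric matrices have codimension $\binom n2$ and an irreducible generic polynomial, but only real eigenvalues. Next, let $\rho$ be the greatest integer with $\binom{\rho+1}{2}\leq n-2$. The matrices whose upper-left $\rho$ by $\rho$ block is upper unitriangular have rank at least $\rho$. They therefore miss a nilpotent class whose minimal polynomial has degree $\rho\sim\sqrt{2n}$.
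\end{Rem}

Theorem \ref{smalln} is proved first, as a simple model. Theorems \ref{main} and \ref{classes} are then obtained in three steps. Say that a linear space $T$ of bilinear forms on $X\times Y$ is \emph{$s$-spread} when $\dim T\leq s^2$ and, for all subspaces $X_1\subset X$ and $Y_1\subset Y$,
$$\dim\{M\in T:\ M(X_1,Y_1)=0\}\leq 2s\,(\codim X_1+\codim Y_1).$$
The first step shows that such a space is detected by a small block.

\begin{theo}\label{block}
Let $s\geq1000$ be an integer and $T$ be an $s$-spread space of bilinear forms on $X\times Y$. There are subspaces of $X$ and $Y$, each of dimension at most $11s$, on whose product no non-zero element of $T$ vanishes.
\end{theo}

The second step solves the problem when a few rows and columns are prescribed and the other conditions are spread. A space $U'$ of rows is called $A$-invariant when $U'A\subset U'$.

\begin{theo}\label{core}
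Let $s\geq1000$ be an integer and $A\in\Mat_n(\K)$. Let $U$ be a space of columns and $U'$ be a space of rows, with $\dim U+\dim U'\leq s/2$, neither of which includes a non-zero $A$-invariant subspace. Set $X:=U'^\bot$ and $Y:=U^\bot$. Let $L\subset X\otimes Y$ be a linear space of trace zero matrices whose annihilator in $(X\otimes Y)^*$ is $s$-spread.

Then every $C\in\Mat_n(\K)$ with trace $\tr A$ whose minimal polynomial has degree at least $858s$ is similar to a matrix of $A+L$.
\end{theo}

The idea is to build, inside the similarity class of $C$, an affine space that is large and general enough to absorb all the spread conditions at once. The last step (Section \ref{final}) reduces an arbitrary affine space to this situation.

Some of our tools are borrowed. The chains of Lemma \ref{chains} are those of Brunovsk\'y \cite{Brunovsky}. The subquotient of Section \ref{final} is Kalman's controllable and observable part, and the extremal choice made there imitates the Harder--Narasimhan filtration. The halving argument of Claim \ref{halving} is known: see \cite{HS} for quadratic forms.

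We have not tried to optimize the constant $10^6$. We do not know whether Theorem \ref{main} holds for all $k\leq n/2$, nor whether Theorem \ref{smalln} holds over finite fields when $n<10^6$. The analogue of Theorem \ref{main} for $\det(A+tN)$ with $N$ singular is not treated here.

\section{Proof of Theorem \ref{smalln}}

Fix $\tau\in\tr(\calS)$. There is a linear space $T\subset\Mat_n(\K)$, with $\dim T\leq n-2$ and $I_n\notin T$, such that the matrices of $\calS$ with trace $\tau$ are defined by $\tr A=\tau$ and by prescribed values of $\tr(MA)$ for $M\in T$. For a space $W$ of columns and a space $\Psi\subset W^\bot$, set
$$T(W,\Psi):=\{M\in T:\ \Psi MW=0\}.$$

\begin{claim}
There is such a pair with $\dim W+\dim\Psi=n-1$ and $T(W,\Psi)=0$.
\end{claim}

\begin{proof}
We may assume $T\neq0$. Consider the positive integers $a,b$ for which some pair of dimensions $(a,b)$ satisfies $\codim_T T(W,\Psi)\geq a+b-1$. The choice $a=b=1$ qualifies, because $T$ contains a non-scalar matrix. Take $a+b$ maximal, and note that $a+b\leq n-1$. Call a pair of dimensions $(a,b)$ \emph{optimal} when $\dim T(W,\Psi)$ is minimal.

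For an optimal pair, every $M\in T(W,\Psi)$ stabilizes $W$: otherwise we could add to $\Psi$ a row $\psi\in W^\bot$ with $\psi MW\neq0$, against the maximality of $a+b$. Likewise, $M$ stabilizes $\Psi$. Hence $T(W,\Psi)$ is both the stabilizer of $W$ in $T$ and the stabilizer of $\Psi$ in $T$.

Fix an optimal pair and $M\in T(W,\Psi)$. The pair $(W',\Psi)$ is optimal for a Zariski-dense set of $a$-dimensional subspaces $W'\subset\Psi^\bot$, and $M$ stabilizes all of them. As $\dim\Psi^\bot>a$, it acts on $\Psi^\bot$ as a scalar $\lambda$. Exchanging rows and columns, we see that $M$ acts as a scalar on $\K^n/W'$ for each such $W'$. This scalar is $\lambda$, because $W'\neq\Psi^\bot$. So $\im(M-\lambda I_n)$ lies in every such $W'$, whence $M=\lambda I_n$ and $M=0$. It remains to enlarge $W$ inside $\Psi^\bot$.
\end{proof}

Set $a:=\dim W$. After a conjugation, $W\otimes\Psi$ is spanned by the $E_{i,j}$ with $2\leq i\leq a+1<j$. For $\varepsilon\in\K$, consider
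$$A=\sum_{i=1}^{n-1}\varepsilon^iE_{i+1,i}+\sum_{i\leq a+1\leq j}y_{i,j}E_{i,j}.$$
Every cycle in the graph of $A$ goes through the vertex $a+1$, and so
$$\chi_A=t^n-\sum_{i\leq a+1\leq j}\varepsilon^{i+(i+1)+\cdots+(j-1)}\,y_{i,j}\,t^{n-1-(j-i)}.$$
Prescribing $\chi_A$ and the values $\tr(MA)$ is therefore a linear system in the $y_{i,j}$.

Divide each of the $n$ linear forms that come from $\chi_A$ by the lowest power of $\varepsilon$ that it involves. At $\varepsilon=0$, they become the coordinates $y_{i,j}$ with $i=1$ or $j=a+1$. These vanish on $W\otimes\Psi$, whereas no non-zero form that comes from $T$ does. Hence the system has full rank for all but finitely many $\varepsilon$. Solving it for some $\varepsilon\neq0$ yields the required matrix, which is cyclic because it is an unreduced Hessenberg matrix. \qed

\section{Proof of Theorem \ref{block}}

In this section and the next one, several objects are found by counting. If $\K$ has $q$ elements, we choose vectors uniformly at random and use the union bound. An $h$-dimensional space has at most $4q^{i(h-i)}$ subspaces of dimension $i$. Hence, for $i\leq\min(l,h)$, and for $l$ independent random vectors in that space,
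\begin{equation}\label{span}
\Pr(\text{their span has dimension at most } i)\leq 4q^{-(l-i)(h-i)}.
\end{equation}

If $\K$ is infinite, the same computations are to be read as dimension counts over an algebraic closure $\overline{\K}$. ``At most $cq^d$ elements'' then means dimension at most $d$, and ``probability at most $cq^{-e}$'' means codimension at least $e$ in the variety of choices. Each estimate below is obtained by splitting into finitely many cases, parametrizing by Grassmannians or affine spaces, and counting solutions of linear systems. The theorem on the dimension of fibres thus replaces conditioning and the union bound. The variety of choices is always an affine space, or a vector bundle over a non-empty open subset of one. Its $\K$-points are dense, so a subset of positive codimension can be avoided. Only one hypothesis does not obviously pass to $\overline{\K}$, and it is checked in Claim \ref{descent}.

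\begin{claim}\label{first}
There are $x_1,\dots,x_{2s}\in X$ and $y_1,\dots,y_{2s}\in Y$ such that every element of
$$T_1:=\{M\in T:\ M(x_a,y_b)=0\text{ for all }a,b\}$$
has rank less than $s$.
\end{claim}

\begin{proof}
Choose the vectors at random, and let $M\in T$ have rank at least $s$. Project the range of $x\mapsto M(x,-)$ onto an $s$-dimensional space. If the projections of the $M(x_a,-)$ span a space of dimension $i$, then the $y_b$ annihilate all the $M(x_a,-)$ with probability at most $q^{-2si}$. By \eqref{span}, the probability that $M\in T_1$ is at most
$$\sum_{i=0}^s4q^{-(2s-i)(s-i)-2si}\leq4(s+1)q^{-7s^2/4}.$$
There are at most $q^{s^2}$ forms $M$, so some choice is suitable.
\end{proof}

\begin{claim}\label{halving}
There are subspaces $X_1\subset X$ and $Y_1\subset Y$, each of codimension at most $2s$, such that $T_1$ vanishes on $X_1\times Y_1$.
\end{claim}

\begin{proof}
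Let $M_0\in T_1$ have the greatest rank $\rho$, and write $M_0=I_\rho\oplus0$. Let $M\in T_1$, and let $D$ be an invertible $e$ by $e$ submatrix of its lower-right block. In the submatrix of $M$ formed by the first $\rho$ rows and columns and by those of $D$, let $\Sigma$ be the Schur complement of $D$. Since $M$ and $M+M_0$ have rank at most $\rho$, both $\Sigma$ and $\Sigma+I_\rho$ have rank at most $\rho-e$. Hence $\rho\leq2(\rho-e)$, that is, $e\leq\rho/2$.

So, restricting to subspaces of codimension $\rho$ at least halves the greatest rank. Iterate, and use $\rho+\rho/2+\cdots\leq2s$.
\end{proof}

Write $X=X_0\oplus X_1$ and $Y=Y_0\oplus Y_1$. Let $T_2$ consist of the forms of $T_1$ that vanish on $X_0\times Y_0$. Such a form $M$ is determined by the linear map
$$\widehat M:X_1\oplus Y_1\to Z:=Y_0^*\oplus X_0^*,\qquad(x,y)\mapsto\bigl(M(x,-)_{|Y_0},\,M(-,y)_{|X_0}\bigr),$$
and $\dim Z\leq4s$.

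\begin{claim}\label{descent}
For every subspace $Z_1\subset Z$, the forms $M\in T_2$ with $\im\widehat M\subset Z_1$ make up a space of dimension at most $2s\dim Z_1$. The same holds after extending scalars to $\overline{\K}$.
\end{claim}

\begin{proof}
Let $X'\subset X_0$ and $Y'\subset Y_0$ be the annihilators of $Z_1\cap X_0^*$ and $Z_1\cap Y_0^*$. If $\im\widehat M\subset Z_1$, then $M$ vanishes on $(X_1\oplus X')\times(Y_1\oplus Y')$. The two codimensions add up to at most $\dim Z_1$, and $T$ is $s$-spread. This proves the first statement.

Now let $Z_1$ be defined over an extension $\mathbb{L}$ of finite degree $e$. A basis of $\mathbb{L}$ identifies $Z\otimes\mathbb{L}$ with $Z^e$ and $T_2\otimes\mathbb{L}$ with $T_2^e$. Let $Z^{(i)}\subset Z$ be the space of $i$-th components of the elements of $Z_1$ whose earlier components are zero, so that $\sum_i\dim Z^{(i)}=e\dim_{\mathbb{L}}Z_1$. If $(\widehat M_1,\dots,\widehat M_e)$ has its range in $Z_1$ and $M_1=\cdots=M_{i-1}=0$, then $\im\widehat M_i\subset Z^{(i)}$. The space under consideration therefore has $\K$-dimension at most $2s\sum_i\dim Z^{(i)}$. Divide by $e$.
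\end{proof}

It follows that at most $4q^{4sj}q^{2sj}$ of the maps $\widehat M$ have rank $j$. Each of them vanishes on $7s$ random vectors of $X_1\oplus Y_1$ with probability $q^{-7sj}$. As $\sum_{j\geq1}4q^{-sj}<1$, there are $7s$ pairs $(x,y)$ on which no non-zero $\widehat M$ vanishes identically.

The required subspace of $X$ is spanned by $x_1,\dots,x_{2s}$, by $X_0$, and by the first components of these pairs. The subspace of $Y$ is defined likewise. \qed

\section{Proof of Theorem \ref{core}}

We start with two lemmas. A \emph{chain} is a finite sequence of columns, or of rows. A matrix \emph{shifts} a chain when it maps each term but the last to the next one (acting on the right for rows).

\begin{lemma}\label{chains}
If $U$ includes no non-zero $A$-invariant subspace, then $U+AU$ has a basis made of chains that are shifted by $A$, have at least two terms each, and whose non-final terms form a basis of $U$.
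\end{lemma}

\begin{proof}
If $U\neq0$, then $U^-:=U\cap A^{-1}U$ is a proper subspace of $U$. By induction, $U^-+AU^-$ has such a basis relative to $U^-$. Complete it into a basis of $U$ with chains of one term. The final terms form a basis of $U$ modulo $U^-$, and $A$ induces an injection $U/U^-\to\K^n/U$. It suffices to extend each chain by one term.
\end{proof}

A chain of columns $(x_i)$ and a chain of rows $(y_j)$ are \emph{compatible} when $y_jx_i$ depends only on $i+j$.

\begin{lemma}\label{realize}
Consider a family of chains of columns and a family of chains of rows. Assume that each family has at most $D$ terms in total, that these terms are linearly independent, and that every chain of columns is compatible with every chain of rows. Let $C\in\Mat_n(\K)$ have a minimal polynomial of degree $\mu\geq6D$. Then some matrix similar to $C$ shifts all the chains.
\end{lemma}

\begin{proof}
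We treat the chains of both families together, by non-increasing number of terms. To a chain $(x_0,\dots,x_{\lambda-1})$ of columns we attach a column $x$, and to a chain $(y_0,\dots,y_{\lambda'-1})$ of rows we attach a row $y$. We maintain two conditions over the chains already treated:
\begin{itemize}
\item the columns $C^ex$ with $0\leq e<2\lambda$ are jointly independent, and so are the rows $yC^e$ with $0\leq e<2\lambda'$;
\item $yC^{i+j}x=y_jx_i$ for all $i<\lambda$ and $j<\lambda'$.
\end{itemize}

Say that the next chain consists of $\lambda$ columns; the case of rows is symmetric. Every earlier chain of rows has $\lambda'\geq\lambda$ terms, so the second condition only involves rows $yC^e$ with $e<2\lambda'$. These are independent. By compatibility, the second condition then confines $x$ to a non-empty affine space of dimension at least $n-2D$.

Let $P$ be the span of the columns $C^ex'$ already listed in the first condition, so that $\dim P\leq2(D-\lambda)$. The first condition fails only if $\pi(C)x\in P$ for a monic polynomial $\pi$ of degree $e<2\lambda$. Restricting to a cyclic subspace of dimension $\mu$ shows that $\dim\Ker\pi(C)\leq n-\mu+e$. The number of excluded columns is thus at most
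$$\sum_{e<2\lambda}q^e\,q^{2(D-\lambda)+n-\mu+e}\leq2q^{n-\mu+4D-2}\leq 2q^{n-2D-2},$$
and a suitable $x$ exists.

At the end, there is $Q\in\GL_n(\K)$ with $Qx_i=C^ix$ and $yC^jQ=y_j$ for all the chains. Indeed, the two families of rows define surjections $\Phi$ and $\Phi'$ from $\K^n$ onto one space. The isomorphism $x_i\mapsto C^ix$ between the spans of the columns carries $\Phi$ to $\Phi'$. Extend it so that it maps $\Ker\Phi$ onto $\Ker\Phi'$, and then to a complement by choosing preimages under $\Phi'$. The matrix $Q^{-1}CQ$ shifts all the chains.
\end{proof}

We now take the data of Theorem \ref{core}, and note that $n\geq858s$. Let $T$ be the annihilator of $L$. It contains the trace form $\iota:(x,y)\mapsto yx$. Set
$$U_2:=U+AU,\quad U_2':=U'+U'A,\quad X_2:=U_2'^\bot\subset X,\quad Y_2:=U_2^\bot\subset Y,\quad m:=70s.$$
Then $\dim U_2+\dim U_2'\leq s$. We also view bilinear forms as linear maps from $X$ to $Y^*$. In that sense $\dim\iota(X_2)\geq n-s$.

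\begin{claim}\label{pairs}
There are columns $w_a\in X$ and $w_a^+\in X_2$, and rows $\psi_b\in Y$ and $\psi_b^-\in Y_2$, for $1\leq a,b\leq m$, such that:
\begin{enumerate}[(i)]
\item each of these $2m$ rows annihilates each of these $2m$ columns;
\item the columns are independent modulo $U_2$, and the $w_a$ span $X$ modulo $X_2$;
\item the rows are independent modulo $U_2'$, and the $\psi_b$ span $Y$ modulo $Y_2$;
\item the only elements of $T$ that annihilate all the matrices $Z_{a,b}:=w_a\psi_b-w_a^+\psi_b^-$ are the multiples of $\iota$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose the columns at random in their respective spaces. Let $W$ be their span, and $W_0$ be the span of the $w_a$. Then choose the $\psi_b$ at random in $Y\cap W^\bot$ and the $\psi_b^-$ at random in $Y_2\cap W^\bot$. (If $\K$ is infinite, we restrict the columns to the open set defined by (ii).) Condition (i) holds.

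Every vector is drawn from a space of dimension at least $n-s-2m$, and independence requires it to avoid a space of dimension at most $s+2m$. Moreover, under (ii), the space $Y\cap W^\bot$ maps onto $Y/Y_2$. So (ii) or (iii) fails with probability at most $4mq^{2s+4m-n}+8q^{s-m}$, which is less than $1/2$.

Call $M\in T$ \emph{bad} when it annihilates all the $Z_{a,b}$. This is unaffected by adding a multiple of $\iota$. Set
$$r:=\dim\bigl(M(W_0)+\iota(W)\bigr)-\dim\iota(W).$$
Once the columns and the $\psi_b^-$ are fixed, badness imposes a linear system of rank $r$ on each $\psi_b$. Its conditional probability is therefore at most $q^{-mr}$. It suffices to consider the following two kinds of forms.

\medskip\noindent\textbf{Case 1: $\rk(M-\lambda\iota)>4m$ for every scalar $\lambda$.}\\
Every non-trivial combination of $M$ and $\iota$ then has rank greater than $4m$. Let $P_0$ be the span of the $\iota(w_a^+)$, and set $P_a:=P_{a-1}+\K\iota(w_a)+\K M(w_a)$. Say that step $a$ fails when $\dim P_a<\dim P_{a-1}+2$. This means that one of the $q+1$ combinations of $M$ and $\iota$, taken up to scalars, maps $w_a$ into $P_{a-1}$. As $\dim P_{a-1}\leq3m-2$, this has probability at most $q^{-m}$ given the earlier columns.

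If at most $m/4$ steps fail, then $\dim P_m\geq\dim P_0+3m/2$, while $\dim\iota(W)\leq\dim P_0+m$. Hence $r\geq m/2$. So $M$ is bad with probability at most
$$2^mq^{-m^2/4}+q^{-m^2/2}\leq q^{-2s^2}.$$

\medskip\noindent\textbf{Case 2: $M$ has rank $j$ with $1\leq j\leq4m$.}\\
Set $j_0:=\min(j,s)$ and $H:=\im M$. We have
$$r\geq\dim M(W_0)-\dim\bigl(H\cap\iota(W)\bigr).$$
By \eqref{span}, the event $\dim M(W_0)\leq2j_0/3$ has probability at most $4q^{-(m-s)j_0/3}$.

Next, set $i:=\lceil j_0/3\rceil$. If $\dim(H\cap\iota(W))\geq i$, then $\iota$ maps into $H$ all the combinations of the $2m$ columns whose coefficients lie in some $i$-dimensional subspace of $\K^{2m}$. There are at most $4q^{2mi}$ such subspaces. Fix one of them, and condition on the classes of the columns modulo $X_2$. The $i$ combinations given by a basis are then independent and uniform on cosets of $X_2$. They are all mapped into $H$ with probability at most $q^{-i(n-s-4m)}$. As $n-s-6m\geq m$, the event has probability at most $4q^{-mj_0/3}$.

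Outside these two events, $r>j_0/3$. Altogether, $M$ is bad with probability at most
$$9q^{-(m-s)j_0/3}=9q^{-23sj_0}.$$

\medskip
By Theorem \ref{block}, an element of $T$ is determined by a block of size at most $11s$ by $11s$. A matrix of that size with rank at most $j$ factors through $\K^j$. Hence $T$ contains at most $q^{22sj}$ forms of rank $j$. We use this bound for $j<s$, and the bound $q^{s^2}$ otherwise. Condition (iv) fails with probability at most
$$\sum_{j\geq1}9q^{-sj}+9q^{-22s^2}+q^{-s^2}<\tfrac12,$$
and the claim follows.
\end{proof}

Apply Lemma \ref{chains} to $U$, and its transposed version to $U'$. We call the resulting chains the \emph{given chains}. The given chains of columns are compatible with the given chains of rows, because $A$ shifts them all. Set $d:=m+s$.

\begin{claim}\label{aux}
After a change of the vectors of Claim \ref{pairs} that preserves the span of the $Z_{a,b}$, there are chains $(x_0,\dots,x_{2d-1})$ of columns and $(y_0,\dots,y_{2d-1})$ of rows such that:
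\begin{enumerate}[(i)]
\item the $x_i$ are independent modulo $U_2$, the $y_j$ are independent modulo $U_2'$, and $y_jx_i=0$ for all $i,j$;
\item each of the two chains is compatible with the given chains of the other kind;
\item each $Z_{a,b}$ equals $x_iy_{d+j}-x_{d+i}y_j$ for some $i,j<d$.
\end{enumerate}
\end{claim}

\begin{proof}
Write the given chains of rows as $(\phi_a,\phi_aA,\dots,\phi_aA^{l_a})$ for $1\leq a\leq h$. They form a basis of $U_2'$. Let $v_{a,e}\in\K^n/X_2$, for $0\leq e\leq l_a$, be the element of the dual basis that corresponds to $\phi_aA^{l_a-e}$. The $v_{a,0}$ form a basis of $X/X_2$. Apply one invertible linear substitution to both $(w_a)$ and $(w_a^+)$, so that $w_a$ has class $v_{a,0}$ for $a\leq h$, and $w_a\in X_2$ for $a>h$.

The sequence $x_0,\dots,x_{d-1}$ is built as follows. For $a=1,\dots,h$, write $w_a$, followed by new columns with classes $v_{a,1},\dots,v_{a,l_a}$. Then write $w_{h+1},\dots,w_m$, and fill up with new columns from $X_2$. There is enough room because $\sum l_a\leq s$. For $i<d$, set $x_{d+i}:=w_a^+$ if $x_i$ is the term $w_a$, and let $x_{d+i}$ be a new column from $X_2$ otherwise.

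So far, each new column is only specified modulo $X_2$. We also require that all the $\psi_b$ and $\psi_b^-$ annihilate it. By Claim \ref{pairs}(iii), this leaves a non-empty affine space of dimension at least $n-s-2m>s+2d$. The new columns can thus be chosen one by one so that the $x_i$ are independent modulo $U_2$.

If $w_a$ is in position $i_a$, then for $0\leq e\leq l_a$ the scalar $\phi_aA^ex_i$ equals $1$ when $i+e=i_a+l_a$, and $0$ otherwise. This proves compatibility.

The chain of rows is built in the same way from the given chains of columns, with the two halves exchanged. The $\psi_b$, with the rows that follow them, are placed among $y_d,\dots,y_{2d-1}$. We set $y_j:=\psi_b^-$ if $y_{d+j}$ is the term $\psi_b$, and the remaining terms are new rows from $Y_2$. Each new row is required to annihilate all the $x_i$. As these are independent modulo $U_2$, this leaves a non-empty affine space of dimension at least $n-s-2d>s+2d$. Independence modulo $U_2'$ can again be ensured, and (iii) holds by construction.
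\end{proof}

Add these two chains to the given ones. Each family has at most $2d+s=143s$ terms, and $6\times143=858$. Lemma \ref{realize} yields a matrix $A_1$ that is similar to $C$ and shifts all the chains. It agrees with $A$ on $U$ and on $U'$. Hence $A_1-A$ belongs to $X\otimes Y$, and its trace is zero.

By Claim \ref{pairs}(iv), the space $L$ and the matrices $Z_{a,b}$ together span all the trace zero matrices of $X\otimes Y$. So there is a linear combination $Z$ of the $Z_{a,b}$ such that $A_1+Z\in A+L$.

It remains to see that $A_1+Z$ is similar to $A_1$. For $i,j<d$, a telescoping sum gives
$$x_iy_{d+j}-x_{d+i}y_j=N_{i,j}A_1-A_1N_{i,j},\quad\text{where }N_{i,j}:=\sum_{e=0}^{d-1}x_{i+e}\,y_{j+d-1-e}.$$
Hence $Z=NA_1-A_1N$ for some $N$ in the span of the $x_iy_j$ with $i,j\leq2d-2$. Since every $y_j$ annihilates every $x_i$, we have $N^2=0$ and $NA_1N=0$. Therefore
$$A_1+Z=(I_n+N)A_1(I_n+N)^{-1}.$$
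This proves Theorem \ref{core}. \qed

\section{Proof of Theorems \ref{main} and \ref{classes}}\label{final}

Set $c:=\codim\calS$ and $s:=\lceil\sqrt{kn}\,\rceil$. Then
$$s\geq1000,\qquad c+1\leq s^2,\qquad 858s\leq859\sqrt{kn}\leq n-k.$$
Let $S_0$ be the space of trace zero matrices in the translation vector space of $\calS$. Let $T$ be its annihilator in $\Mat_n(\K)^*$. Thus $\tr\in T$ and $\dim T\leq c+1$.

For a space $U$ of columns and a space $U'$ of rows, let $R(U,U')$ be the annihilator of
$$U'^\bot\otimes U^\bot=\{B:\ BU=0\text{ and }U'B=0\}.$$
We fix a pair $(U,U')$ that maximizes
$$\dim\bigl(T\cap R(U,U')\bigr)-2s\,(\dim U+\dim U').$$
Set $p:=\dim U+\dim U'$, $X:=U'^\bot$, $Y:=U^\bot$ and $T_0:=T\cap R(U,U')$. We compare this pair with others.
\begin{itemize}
\item Comparison with $(0,0)$ gives $p\leq s/2$. In particular $\dim X>\dim U$, so $\tr\notin R(U,U')$ and $\dim T_0\leq c$.
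\item Comparison with larger pairs shows that the restriction of $T$ to $X\otimes Y$ is $s$-spread. This restriction is the annihilator of $L:=S_0\cap(X\otimes Y)$.
\item Comparison with a smaller pair $(E,E')$ gives
\begin{equation}\label{heavy}
\dim T_0-\dim\bigl(T\cap R(E,E')\bigr)\geq2s\,(p-\dim E-\dim E').
\end{equation}
\end{itemize}

For a matrix $A$, let $E(A)$ and $E'(A)$ be the greatest $A$-invariant subspaces of $U$ and $U'$, respectively.

\begin{claim}\label{modes}
There is $A\in A_0+S_0$ such that $(A-A_0)E(A)=0$, $E'(A)(A-A_0)=0$ and $\dim E(A)+\dim E'(A)<k$.
\end{claim}

\begin{proof}
The matrix $A_0$ satisfies the two identities. Among the matrices of $A_0+S_0$ that do, choose $A$ with $\dim E(A)+\dim E'(A)$ minimal. Write
$$E:=E(A),\quad a:=\dim E,\quad e:=\dim U-a,$$
and define $E'$, $a'$ and $e'$ likewise. Choose complements $G$ of $U+AU$ and $G'$ of $U'+U'A$, and set
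$$\mathcal{P}:=\{B\in\Mat_n(\K):\ BU\subset G\text{ and }U'B\subset G'\}.$$
As $\dim(U+AU)\leq a+2e$, and likewise for rows,
\begin{equation}\label{codimP}
\dim\mathcal{P}^\bot\leq(a+e)(a+2e)+(a'+e')(a'+2e')\leq a^2+a'^2+3p\,(e+e').
\end{equation}

Let $B\in S_0\cap\mathcal{P}$. For $x\in E(A+B)$, the column $Bx=(A+B)x-Ax$ lies in both $U+AU$ and $G$, so it is zero. Hence $E(A+B)$ is annihilated by $B$ and is $A$-invariant, whence $E(A+B)\subset E$. The same holds for rows. Thus $A+B$ also satisfies the two identities, and minimality gives $E(A+B)=E$ and $E'(A+B)=E'$. We conclude that $BE=0$ and $E'B=0$.

By duality, $R(E,E')\subset T+\mathcal{P}^\bot$. Both $R(E,E')$ and $\mathcal{P}^\bot$ lie in $R(U,U')$, so
$$T_0+R(E,E')\subset T_0+\mathcal{P}^\bot.$$
By \eqref{heavy}, the left-hand side has dimension at least $n(a+a')-aa'+2s(e+e')$. By \eqref{codimP}, the right-hand side has dimension at most $c+a^2+a'^2+3p(e+e')$. Since $3p\leq2s$, the integer $b:=a+a'$ satisfies
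$$b(n-b)\leq nb-aa'-a^2-a'^2\leq c<k(n-k).$$
As $b\leq p\leq n/2$, it follows that $b<k$.
\end{proof}

Fix such a matrix $A$, and set $E:=E(A)$ and $F:=E'(A)^\bot$. Then $F$ is the smallest $A$-invariant subspace that includes $X$. Let $g$ be the product of the characteristic polynomials of $A$ on $E\cap F$ and on $\K^n/F$. Its degree is less than $k$. Since $A-A_0$ vanishes on $E$ and has its range in $F$, the polynomial $g$ divides $\chi_{A_0}$.

Every $B\in X\otimes Y$ also vanishes on $E$ and has its range in $F$. Denote with a tilde the objects induced on $\widetilde V:=F/(E\cap F)$. Then
\begin{equation}\label{factor}
\chi_{A+B}=g\,\chi_{\widetilde A+\widetilde B}\quad\text{and}\quad\tr\widetilde B=\tr B.
\end{equation}
The images $\widetilde X\subset\widetilde V$ and $\widetilde Y\subset\widetilde V^*$ satisfy the assumptions of Theorem \ref{core}:
\begin{itemize}
\item Their codimensions add up to at most $p\leq s/2$.
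\item The space $\widetilde Y^\bot=(U\cap F)/(E\cap F)$ includes no non-zero invariant subspace, by the definition of $E$. Neither does $\widetilde X^\bot$, by the minimality of $F$.
\item The annihilator of the image $\widetilde L$ of $L$ embeds into the annihilator of $L$ by pulling back. Taking preimages in $X$ and $Y$ preserves codimensions, so it is $s$-spread.
\end{itemize}

Let $f$ be a monic multiple of $g$ with degree $n$ and trace $\tr A_0$. The companion matrix of $f/g$ has trace $\tr\widetilde A$, and its minimal polynomial has degree greater than $n-k\geq858s$. By Theorem \ref{core}, it is similar to $\widetilde A+\widetilde B$ for some $B\in L$. Then $A+B\in\calS$, and $\chi_{A+B}=f$ by \eqref{factor}. This proves Theorem \ref{main}.

\medskip
For Theorem \ref{classes}, it suffices to find $A\in A_0+S_0$ with $E(A)=0$ and $E'(A)=0$. Theorem \ref{core} then applies directly to $A+L\subset\calS$, since $858s\leq10^3\sqrt{kn}\leq n$.

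Under assumption (a), the above polynomial $g$ equals $1$. Hence $F=\K^n$ and $E=0$, as required.

Under assumption (b), note that
$$E(A)=\{x:\ A^ix\in U\text{ for }0\leq i<n\}$$
is the kernel of a matrix whose entries are polynomials in $A$, and likewise for $E'(A)$. As $\K$ is infinite, the dimensions of these two spaces for the generic matrix $A_0+\sum z_iB_i$ are their least values on $A_0+S_0$, and they are attained at a common point. By Claim \ref{modes}, both are less than $k$. If one of them were non-zero, the corresponding invariant subspace would give a non-constant divisor of degree less than $k$ of the generic polynomial. Hence both are zero, and Theorem \ref{classes} is proved. \qed

\end{document}
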